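\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\m}{\mathbf m}
\newcommand{\un}{\mathbf 1}
\newcommand{\T}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\bf THE SMALLEST BALLS IN L\'EVY TREES:\\ EXACT CONSTANTS AND GUMBEL FLUCTUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne and Wang proved that the least mass of a ball of radius $r$ in the $\gamma$-stable tree lies between two multiples of $r^{\frac{\gamma}{\gamma-1}}(\log 1/r)^{-\frac1{\gamma-1}}$. We show that the ratio converges, and we compute the limit. We also find the optimal almost sure second-order bounds and a Gumbel limit law with explicit constants. The method applies to every compact (sub)critical L\'evy tree, with no regularity assumption on the branching mechanism: the largest radius of a ball of mass at most $x$ has an explicit almost sure equivalent as $x\to0$, and its fluctuations are always Gumbel.
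\end{abstract}

\section{Introduction}

L\'evy trees, introduced by Le Gall and Le Jan \cite{LGLJ}, record the genealogy of continuous-state branching processes. Their law is determined by a branching mechanism. We assume only that it is (sub)critical and that the tree is compact:
\begin{equation}\label{psi}
\psi(u)=\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-uz}-1+uz)\,\pi(dz),\qquad \int_1^\infty\frac{du}{\psi(u)}<\infty ,
\end{equation}
where $\alpha,\beta\ge0$ and $\int (z\wedge z^2)\pi(dz)<\infty$.

We recall the construction from \cite{DL02,DL05}. Let $(H_s)_{0\le s\le\zeta}$ be the $\psi$-height process under its excursion measure $\N$. The tree $(\T,d)$ is the quotient of $[0,\zeta]$ by the pseudo-metric $H_s+H_{s'}-2\min_{[s,s']}H$. Its root $\rho$ is the class of $0$. Its mass measure $\m$ is the image of Lebesgue measure, so that $\m(\T)=\zeta$.

The $\gamma$-stable tree corresponds to $\psi(u)=u^\gamma$, $\gamma\in(1,2]$. Its dimension is
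$$p=\frac{\gamma}{\gamma-1}.$$
In this case the tree under $\N(\,\cdot\,|\,\zeta=z)$ is obtained from the normalised tree, of law $\N(\,\cdot\,|\,\zeta=1)$, by multiplying masses by $z$ and distances by $z^{1/p}$. For $\gamma=2$ the normalised tree is Aldous's Continuum Random Tree, up to a scaling constant.

Let $B(\sigma,r)$ denote the open ball. We study
$$\m_*(r)=\inf_{\sigma\in\T}\m(B(\sigma,r))\qquad\text{and}\qquad R(x)=\sup\{r>0:\m_*(r)\le x\}.$$
By compactness the infimum is attained, and $R(x)\ge r$ if and only if $\m_*(r)\le x$.

For $\gamma=2$, the scale $r^2/\log(1/r)$ of the smallest balls appears in Croydon \cite{Cr}. For all stable trees, Duquesne and Wang \cite[Theorem 1.2]{DW} proved that $\N$-a.e.
\begin{equation}\label{DW}
k_\gamma\le\liminf_{r\to0}\frac{\m_*(r)}{f_\gamma(r)}\le\limsup_{r\to0}\frac{\m_*(r)}{f_\gamma(r)}\le K_\gamma,
\qquad f_\gamma(r)=\frac{r^{p}}{(\log1/r)^{\frac1{\gamma-1}}},
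\end{equation}
for some constants $k_\gamma,K_\gamma\in(0,\infty)$. To our knowledge this is the best previous result on $\m_*$. Related work concerns the lower density at typical points of L\'evy trees \cite{Du}, exceptionally large balls in stable trees \cite{Ba}, and packing and covering numbers of the Brownian tree \cite{ABDH}.

In the stable case, we define $\Theta(r)$ and $\cG(r)$ by
$$\m_*(r)=(\gamma-1)\,r^p\,\Theta(r)^{-\frac1{\gamma-1}},\qquad
\Theta(r)=p\log\tfrac1r+\big(p-\tfrac12\big)\log\log\tfrac1r+\log c_\gamma+\cG(r).$$
Here, with $\Psi$ the digamma function,
$$c_\gamma=\frac{p^p}{\sqrt{2\pi}}\exp\big(2\Psi(1)-\Psi(1/\gamma)-\Psi(1/p)\big).$$

\begin{theorem}\label{stable}
Let $\psi(u)=u^\gamma$ with $\gamma\in(1,2]$.
\begin{itemize}
\item[(i)] $\N$-a.e., $\displaystyle\ \lim_{r\to0}\frac{\m_*(r)}{f_\gamma(r)}=(\gamma-1)^{\frac\gamma{\gamma-1}}\,\gamma^{-\frac1{\gamma-1}}$.
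\item[(ii)] $\N$-a.e., $\displaystyle\ \liminf_{r\to0}\frac{\cG(r)}{\log\log1/r}=0\ $ and $\displaystyle\ \limsup_{r\to0}\frac{\cG(r)}{\log\log1/r}=2$.
\item[(iii)] For every $s\in\mathbb R$, $\displaystyle\ \lim_{r\to0}\N\big(\cG(r)<s\,\big|\,\zeta=1\big)=\exp(-e^{-s})$.
\end{itemize}
\end{theorem}

By scaling, (i) and (ii) also hold for the normalised tree. For $\gamma=2$, the limit in (i) is $1/2$, and
$$\frac{r^2}{\m_*(r)}-2\log\tfrac1r-\tfrac32\log\log\tfrac1r-\log\tfrac{64}{\sqrt{2\pi}}$$
is asymptotically standard Gumbel. Statement (ii) parallels Devroye's theorem on maximal uniform spacings \cite{De}.

For a general $\psi$, it is more natural to work with $R$. Set $\varphi=\psi'\circ\psi^{-1}$ and
$$a_\psi(x)=\int_{1/x}^\infty\frac{dy}{y\varphi(y)},\qquad
\ell_\psi(x)=\inf_{\lambda>0}\frac{\log(1/x)+\lambda x}{\varphi(\lambda)}.$$
For small $x$, the infimum is attained at a unique point $\lambda_x$.

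\begin{theorem}\label{levy}
Let $\psi$ be any branching mechanism satisfying (\ref{psi}).
\begin{itemize}
\item[(i)] $\N$-a.e., $R(x)=a_\psi(x)+(1+o(1))\,\ell_\psi(x)$ as $x\to0$.
\item[(ii)] There is a deterministic $c_\psi(x)=a_\psi(x)+(1+o(1))\,\ell_\psi(x)$ such that, for all $s\in\mathbb R$ and all continuous $f$ with compact support in $(0,\infty)$,
$$\lim_{x\to0}\N\Big(f(\zeta)\,;\ \varphi(\lambda_x)\big(R(x)-c_\psi(x)\big)<s\Big)=\N\big(f(\zeta)\exp(-\zeta e^{-s})\big).$$
\end{itemize}
\end{theorem}

The centring $c_\psi$ is defined by equation (\ref{centre}) below. Both terms in (i) are needed. For example, if $\psi(u)\sim u(\log u)^k$ at infinity with $k>1$, they are of the same order and $R(x)\sim\frac{k}{k-1}(\log1/x)^{1-k}$.

The proof of (\ref{DW}) compares balls with truncated subtrees, which loses a constant factor in the radius. We show instead that the centre of an exceptionally small ball can be moved to the highest leaf of a subtree, at negligible cost. Such leaves satisfy an exact Poisson identity. Regular variation is replaced by a convexity property, which holds because $\varphi^2$ is a Bernstein function. The function $\kappa$ and the spinal decomposition are used as in \cite{DW}. The exponential tilting is classical for lower tails of subordinators \cite{JP}.

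Section \ref{prelim} collects the decompositions and Laplace transforms that we need. Section \ref{tails} estimates the intensity of small balls centred at high leaves. The theorems are proved in Section \ref{proofs}.

\section{Preliminaries and basic results.}\label{prelim}

Throughout, $c$ and $C$ are positive constants that may depend on $\psi$ and on other fixed parameters.

\subsection{Results on the mass near the root.}

Since $\psi$ is convex and $\psi'$ is concave, $\psi(u)\le u\psi'(u)\le2\psi(u)$. Thus $\psi(u)/u$ is nondecreasing and $\psi(u)/u^2$ is nonincreasing. The function $\psi^{-1}$ is Bernstein and $\psi''$ is completely monotone, so $(\varphi^2)'=2\psi''\circ\psi^{-1}$ is completely monotone. Hence $\varphi^2$ and $\varphi$ are Bernstein functions. In particular,
\begin{equation}\label{phi}
2\lambda\varphi'(\lambda)\le\varphi(\lambda),\qquad 0<-\lambda^2\varphi''(\lambda)\le2\varphi(\lambda).
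\end{equation}

A \emph{forest} is a countable family of trees glued at their roots. For a tree or a forest, $\zeta$ is the total mass, $\Gamma$ the height, and $Z_a$ the total local time at level $a$. The mass below level $a$ is $m_a=\int_0^aZ_s\,ds$, and $m_\infty=\zeta$.

We use the following facts from \cite{DL02,DL05} and \cite[Section II.3]{LG}. First, $\N(1-e^{-\lambda\zeta})=\psi^{-1}(\lambda)$, and $v(a)=\N(\Gamma>a)$ satisfies $v'=-\psi(v)$. Next, the \emph{branching property} says that, given the tree below level $a$, the subtrees above that level form a Poisson measure of intensity $Z_a\N$. Finally,
$$\kappa_a(\lambda,\mu)=\N\big(1-e^{-\lambda m_a-\mu Z_a}\big)\quad\text{solves}\quad \partial_a\kappa_a=\lambda-\psi(\kappa_a),\quad\kappa_0=\mu .$$
Letting $\mu\to\infty$ gives $\kappa_a(\lambda,\infty)=\N(1-e^{-\lambda\zeta}\un_{\{\Gamma\le a\}})$. Differentiating in $\mu$ gives
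\begin{equation}\label{sizebias}
\N\big(Z_ae^{-\lambda m_a-\mu Z_a}\big)=\exp\Big(-\int_0^a\psi'(\kappa_s(\lambda,\mu))\,ds\Big).
\end{equation}

We set
$$\cB_a(\lambda)=1-\psi(\kappa_a(\lambda,0))/\lambda,\qquad \cH_a(\lambda)=\psi(\kappa_a(\lambda,\infty))-\lambda .$$
The differential equation gives
\begin{equation}\label{ode}
\partial_a\log\cB_a=-\varphi(\lambda-\lambda\cB_a),\quad \cB_0=1,\qquad
\partial_a\log\cH_a=-\varphi(\lambda+\cH_a),\quad\cH_{0+}=\infty .
\end{equation}
Thus $\cB_a$ equals (\ref{sizebias}) at $\mu=0$. Moreover $\cH_A=\lambda$ for
$$A=A(\lambda)=\int_\lambda^\infty\frac{dy}{y\varphi(\lambda+y)}.$$

\begin{lemma}\label{basic}
Let $\lambda,a>0$, $\theta=\psi^{-1}(\lambda)$ and $\omega=\varphi(\lambda)$, so that $\lambda\le\theta\omega\le2\lambda$.
\begin{itemize}
\item[(i)] We have $e^{-\omega a}\le\cB_a\le e^{2-\omega a}$ and $0\le\omega-\psi'(\kappa_a(\lambda,0))\le\omega\cB_a$. Also $\kappa_a(\lambda,0)\ge\frac\theta2(1-e^{-\omega a})$.
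\item[(ii)] We have $\frac12\lambda e^{-\omega a}\le\cH_{A+a}\le\lambda e^{-\omega a}$ and $0\le\psi'(\kappa_{A+a}(\lambda,\infty))-\omega\le\frac\omega2e^{-\omega a}$. If $a<A$, then $\cH_{A-a}\ge\lambda e^{\omega a}$.
\item[(iii)] We have $v(A)\le2\theta$, $\ v(A+a)\le4\theta/(\omega a)$, and $0\le a_\psi(1/\lambda)-A\le1/(2\omega)$.
\end{itemize}
\end{lemma}

\pf (i) Write $\kappa=\kappa_a(\lambda,0)\le\theta$. Concavity of $\psi'$ and convexity of $\psi$ give
$$\omega-\psi'(\kappa)\le\omega(\theta-\kappa)/\theta\le\omega\cB_a .$$
Since $\partial_a\kappa=\lambda\cB_a$, the integral of the right side over $(0,\infty)$ is $\omega\theta/\lambda\le2$. With (\ref{ode}) this gives the bounds on $\cB_a$. Integrating the lower bound gives the last claim.

(ii) By (\ref{ode}), $\partial_a\log\cH_a\le-\omega$. This gives the upper bound on $\cH_{A+a}$ and the lower bound on $\cH_{A-a}$. By (\ref{phi}), $\varphi(\lambda+\cH_{A+a})-\omega\le\varphi'(\lambda)\cH_{A+a}\le\frac\omega2e^{-\omega a}$. Inserting this in (\ref{ode}) gives the remaining bound.

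(iii) We have $v(A)\le\kappa_A(\lambda,\infty)=\psi^{-1}(2\lambda)\le2\theta$. Beyond $A$,
$$(1/v)'=\psi(v)/v^2\ge\psi(2\theta)/(2\theta)^2\ge\omega/(4\theta).$$
Finally, $0\le1/\varphi(y)-1/\varphi(y+\lambda)\le\lambda/(2y\omega)$ for $y\ge\lambda$, by (\ref{phi}). \cqfd

\subsection{Spinal decompositions.}

Write $|\sigma|=d(\rho,\sigma)$, and let $\T_\sigma$ be the subtree of descendants of $\sigma$. The components of the complement of the ancestral line of $\sigma$, other than those in $\T_\sigma$, are grouped into forests according to their grafting point. Let $\cS_\sigma$ be the collection of pairs $(s,F)$, where the forest $F$ is grafted at height $s$.

Let $\mathbb P_z$ be the law of a Poisson forest of intensity $z\N$. Set $\Pi=2\beta\N+\int z\,\pi(dz)\,\mathbb P_z$. For $\Phi\ge0$,
\begin{equation}\label{Pi}
\alpha+\Pi\big(1-e^{-\sum_{T\in F}\Phi(T)}\big)=\psi'\big(\N(1-e^{-\Phi})\big).
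\end{equation}
In particular,
\begin{equation}\label{PiZ}
\lambda\int_a^\infty\Pi(Z_se^{-\lambda m_s})\,ds=\Pi(e^{-\lambda m_a}-e^{-\lambda\zeta})=\varphi(\lambda)-\psi'(\kappa_a(\lambda,0)).
\end{equation}
Let $\bP_a$ be $e^{-\alpha a}$ times the law of a Poisson measure of intensity $\un_{[0,a]}(s)\,ds\,\Pi(dF)$. Under $\bP_a$, the sums $\sum\zeta(F)$ and $\sum m_s(F)$ have Laplace transforms $e^{-a\varphi}$ and $\cB_a$.

We use three known results.

\smallskip\noindent\emph{Decomposition at a fixed level} \cite[Theorems 4.2 and 4.5]{DL05}. Combined with Mecke's formula, these give, for $a>0$ and $\Phi\ge0$,
\begin{equation}\label{level}
\N\Big(\sum_{|\sigma|=a,\ \Gamma(\T_\sigma)>0}\Phi(\T_\sigma,\cS_\sigma)\Big)=\int\N(dT)\,\bP_a(d\cS)\,\Phi(T,\cS).
\end{equation}

\noindent\emph{Williams' decomposition} \cite{AD}. We have $\N=\int_0^\infty\nu_h\,dh$, where $\nu_h$ has total mass $\psi(v(h))$. Once normalised, $\nu_h$ is the law of the tree obtained by grafting on $[0,h]$ a Poisson measure of forests with intensity $ds\,\Pi(dF;\Gamma<h-s)$. The endpoint $h$ is the unique highest point of this tree; we call it the \emph{top}.

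It follows that $\nu_h(e^{-\lambda\zeta})=\cH_h(\lambda)$. Note also that $\exp(-\int_h^{h+a}\psi'(v(s))ds)=\psi(v(h+a))/\psi(v(h))$. This gives the following \emph{concatenation rule}. Place a $\nu_h$-tree at the upper end of a $\bP_a$-segment, and restrict to the event that no forest reaches the height of its top. The resulting measure is $\nu_{h+a}$.

\smallskip\noindent\emph{Re-rooting} \cite[Proposition 2.1]{DL09}. The measure $\N$ is invariant under re-rooting at a point of law $\m/\zeta$.

\begin{lemma}\label{palm}
For every $h>0$ and $\Phi\ge0$,
$$\N\Big(\sum_{\Gamma(\T_\sigma)=h}\Phi(\T_\sigma,|\sigma|,\cS_\sigma)\Big)=\int_0^\infty da\int\nu_h(dT)\,\bP_a(d\cS)\,\Phi(T,a,\cS).$$
\end{lemma}

\pf Up to countably many points, $\{\sigma:\Gamma(\T_\sigma)>0\}$ is a countable disjoint union of segments on each of which $|\sigma|+\Gamma(\T_\sigma)$ is constant. So its length measure can be disintegrated according to either $|\sigma|$ or $\Gamma(\T_\sigma)$. Integrating (\ref{level}) in $a$ therefore proves the lemma for almost every $h$.

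Suppose that it holds for some $h'<h$. The points counted for $h$ are the ancestors at distance $h-h'$ of those points $\sigma$, counted for $h'$, such that no forest grafted in between rises above the top of $\T_\sigma$. The concatenation rule gives the lemma for $h$. \cqfd

The next identity is in the spirit of the hereditary reductions of \cite{DWi}.

\begin{lemma}\label{poisson}
Let $E$ be a measurable set of trees whose heights lie in a finite subset of $(0,\infty)$. Assume that $T\in E$ implies $T_\sigma\notin E$ for all $\sigma\ne\rho$. Set $W=\#\{\sigma:\T_\sigma\in E\}$ and $I_q=\sum_h\nu_h(e^{-q\zeta};E)$. Then, for $q\ge0$ and $z\in[0,1]$,
$$\N\big(1-e^{-q\zeta}z^W\big)=\psi^{-1}\big(q+(1-z)I_q\big).$$
\end{lemma}

\pf We may assume $q>0$. Call the left side $U(z)$; it is finite. If $\T_\sigma\in E$, all the other points counted by $W$ lie in the forests of $\cS_\sigma$. By Lemma \ref{palm} and (\ref{Pi}),
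$$-U'(z)=\N(Wz^{W-1}e^{-q\zeta})=I_q\int_0^\infty e^{-a\psi'(U(z))}da .$$
Hence $(\psi\circ U)'=-I_q$, and $\psi(U(1))=q$. \cqfd

\section{Tail estimates.}\label{tails}

\subsection{The intensity of small balls.}

All asymptotics refer to $x\to0$. Set $\Lambda=\log1/x$. The derivative of $\lambda\mapsto(\Lambda+\lambda x)/\varphi(\lambda)$ has the sign of $x\varphi-(\Lambda+\lambda x)\varphi'$. By (\ref{phi}), this expression is increasing, and it is nonnegative at $\lambda=\Lambda/x$. It is negative near $0$ when $x$ is small. So $\lambda_x$ is well defined and $\lambda_xx\le\Lambda$.

From now on,
$$\lambda=\max(\lambda_x,\Lambda^{3/4}/x),\qquad t=\lambda x,\qquad L=(\Lambda+t)/\omega ,$$
and $\theta,\omega,A$ are associated with this $\lambda$. We have
\begin{equation}\label{par}
\Lambda^{3/4}\le t\le\Lambda,\qquad t-\Lambda^{3/4}\le L\lambda\varphi'(\lambda)\le t,\qquad\omega\sim\varphi(\lambda_x),\qquad L\sim\ell_\psi(x).
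\end{equation}
When $\lambda>\lambda_x$, the last two claims follow from $\Lambda/\varphi(\lambda_x)\le\ell_\psi(x)\le L=(\Lambda+\Lambda^{3/4})/\omega$.

By (\ref{phi}), $\varphi(y/x)\le\max(1,\sqrt y)\,\varphi(1/x)$. With Lemma \ref{basic}(iii), this gives
\begin{equation}\label{par2}
1/\varphi(1/x)\le\ell_\psi(x)/\sqrt\Lambda,\qquad A=a_\psi(x)+o(\ell_\psi(x)).
\end{equation}

We use two intermediate scales, $K=\Lambda^{7/8}$ and $D=\Lambda^{15/16}$. What matters is that $\Lambda^{3/4}\ll K\ll D\ll\Lambda$. Put $\Delta=D/\omega$ and, for $|w|\le D$,
$$r=r(w)=A+L+w/\omega,\qquad h=A+\Delta,\qquad\delta=L-3\Delta,\qquad u=r-h-\delta=2\Delta+w/\omega .$$

Let $\Q=\nu_h\otimes\bP_{r-h}$. We view $\Q$ as a multiple of the law of a Poisson measure of forests along $[0,r]$. Its intensity is $ds\,\Pi(dF)$ for $s\le r-h$, and $ds\,\Pi(dF;\Gamma<r-s)$ for $s>r-h$. Define
$$M=\sum_{s\le\delta}m_s(F)+\sum_{s>\delta}\zeta(F),\qquad J=J(w)=\Q(M\le x),\qquad\bar J=e^{t}\,\Q(e^{-\lambda M}).$$
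The variable $M$ is an upper bound for the mass of the ball of radius $r$ centred at the upper endpoint.

\begin{lemma}\label{reg}
We have $\bar J\asymp\lambda e^{t-\omega(r-A)}=te^{-w}$ for $|w|\le D$, and $J(-K)\ge e^{K/3}$. Uniformly for $|w|\le2K$,
$$\frac{d}{dw}\log J(w)=-1+o(1)\qquad\text{and}\qquad J\le\bar J\le e^{2K}J .$$
The same holds if $\delta$ and $r$ are decreased by a common amount that is at most $1/\omega$ and does not depend on $w$.
\end{lemma}

\pf Let $\lambda'\in[\lambda/2,2\lambda]$. Lemma \ref{basic}(iii) gives $|A(\lambda')-A|\le C/\omega$. By parts (i) and (ii) of that lemma,
\begin{equation}\label{lap}
\Q(e^{-\lambda'M})=\cH_h(\lambda')\,e^{-u\varphi(\lambda')}\,\cB_\delta(\lambda')\asymp\lambda e^{-(r-A)\varphi(\lambda')}.
\end{equation}
This proves the first claim. The modification in the last sentence of the lemma only changes the constants in (\ref{lap}), so the proof covers it too.

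\emph{A lower bound at one point.} Take $w=-K$. Let $\widetilde\Q$ be the probability proportional to $e^{-\lambda M}\Q$, and let $t'=(r-A)\lambda\varphi'(\lambda)$. By (\ref{lap}) and (\ref{phi}),
$$\widetilde\Q\big(e^{\pm(\lambda M-t')/\sqrt\Lambda}\big)\le C .$$
Hence $\widetilde\Q(|\lambda M-t'|\le\frac12\Lambda^{5/8})\ge\frac12$ for small $x$. By (\ref{par}) and (\ref{phi}),
$$t-\Lambda^{3/4}-K/2\le t'\le t\big(1-K/(2\Lambda)\big)\le t-\tfrac12\Lambda^{5/8}.$$
Therefore
$$J=\bar J\,\widetilde\Q(e^{\lambda M-t};\lambda M\le t)\ge c\,e^{K}e^{-K/2-2\Lambda^{3/4}}\ge e^{K/3}.$$

\emph{Convexity.} We have
$$e^{-u\varphi}=\int_0^\infty\frac{u}{2\sqrt\pi\,y^{3/2}}\,e^{-u^2/(4y)}\,e^{-y\varphi^2}\,dy ,$$
and each $e^{-y\varphi^2}$ is the Laplace transform of a positive measure. In the product (\ref{lap}), only $u$ depends on $w$. So $J/u$ is a mixture of the functions $e^{-u^2/(4y)}$, with a positive mixing measure that does not depend on $u$.

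Put $U=\omega u=2D+w$, $k(w)=\log(J(w)/U)$ and $b(w)=-k'(w)\ge0$. Then $k$ is a convex function of $U^2$. Consequently
\begin{equation}\label{tangent}
k(w+y)\ge k(w)-b(w)\,y\,\big(1+y/(2U)\big).
\end{equation}
From $J\le\bar J$ we also have $k(w)\le-w+K$ for $|w|\le D$.

Suppose that $|w|\le2K$ and $k(w)\ge-w-2K$. Taking $y=\pm\sqrt{KD}$ in (\ref{tangent}) gives $b(w)\,y\,(1+y/(2U))\ge y-3K$ for both signs. Hence $b(w)=1+O(\sqrt{K/D})$.

This applies at $w=-K$, where $k\ge0$. Then (\ref{tangent}), used at $-K$, gives $k(w)\ge-w-K-o(K)$ for all $|w|\le2K$. So the estimate of $b(w)$ holds on this whole interval. The remaining claims follow, since $1/U\to0$. \cqfd

\subsection{Two stability estimates.}

In this subsection, all estimates are uniform for $|w|\le K$. We set
$$\theta_1=\theta e^{\omega\delta-D},\qquad\xi=1/\psi(\theta_1).$$
Note that $\lambda\xi\le\theta/\theta_1\to0$.

\begin{lemma}\label{slack}
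$\Q(M\le x+\xi)\sim J$.
\end{lemma}

\pf Let $V(y)=\Q(M\le x+\xi-y)$. Then $V(y)\le C\bar Je^{-\lambda y}$ and $V(0)\ge J$. Put $\eta=1/(\omega\Lambda)$ and $\delta_1=\delta-2\Delta$, and define
$$Y=\sum_{s\le\delta_1}m_s(F),\qquad Y^-=\sum_{s\le\delta_1}m_{(s-\eta)_+}(F).$$
Let $M^-$ be obtained from $M$ by replacing $m_s$ with $m_{(s-\eta)_+}$ for all $s\le\delta$. We split the event $\{x<M\le x+\xi\}$ into three parts.

\smallskip\emph{Case 1: $Y-Y^-\ge\xi$.} Here $M^-\le x<M$. Let $J^-$ be the function $J$ with $\delta$ and $r$ decreased by $\eta$. By Lemma \ref{reg},
$$\Q(M^-\le x)=e^{-\alpha\eta}J^-(w)\sim J^-(w+\omega\eta)\le J(w).$$
The last inequality holds because $J^-(w+\omega\eta)$ is obtained from $J(w)$ by removing the truncation for $s\in(\delta-\eta,\delta]$. Since $M^-\le M$, this case has measure $o(J)$.

\smallskip\emph{Case 2: $Y-Y^-<\xi$ and $Y^->x/2$.} Let $a=\delta_1-\eta$ and $Z^-=\sum_{\eta<s\le\delta_1}Z_{s-\eta}(F)$. By (\ref{Pi}) and (\ref{sizebias}), the law of $(Y^-,Z^-)$ under $\bP_{\delta_1}$ is that of $(m_a,Z_a)$ under $e^{-\alpha\eta}Z_a\N$.

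By the branching property, given $(Y^-,Z^-)$, the mean of $e^{-(Y-Y^-)/\xi}$ is at most $e^{-kZ^-}$, where $k=\kappa_\eta(1/\xi,0)$. Lemma \ref{basic}(i), applied at $1/\xi$, gives $k\ge\theta_1/(4\Lambda)$. Using $Ze^{1-kZ}\le1/k$ and $\lambda me^{-\lambda m}\le1-e^{-\lambda m}$, we get
\begin{align*}
\bP_{\delta_1}\big(Y^-e^{-\lambda Y};\,Y-Y^-<\xi\big)&\le\N\big(m_ae^{-\lambda m_a}Z_ae^{1-kZ_a}\big)\\
&\le\frac{\theta}{k\lambda}\le\frac{4\Lambda}{\lambda}\,e^{-D}\,\cB_{\delta_1}(\lambda).
\end{align*}
The variable $M-Y$ is independent of the forests with $s\le\delta_1$. By Markov's inequality, this case has measure at most $C\Lambda e^{-D}\bar J=o(J)$.

\smallskip\emph{Case 3: $Y-Y^-<\xi$ and $Y^-\le x/2$.} Here $M-Y\ge x/3$. So it suffices to prove
\begin{equation}\label{old}
\Q(M-Y;\,M\le x+\xi)=o(xV(0)).
\end{equation}
Set $g_s=\Pi(m_sV(m_s))$ for $s\in(0,\infty]$. Mecke's formula gives $\int_0^\delta g_s\,ds\le2xV(0)$. For $s'\le s$, since $V$ is nonincreasing,
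\begin{align*}
g_s-g_{s'}&\le\Pi\big((m_s-m_{s'})V(m_s)\big)\\
&\le\frac{C\bar J}{\lambda}\,\Pi(e^{-\lambda m_{s'}}-e^{-\lambda\zeta})\le\frac{C\bar J\omega}{\lambda}\,e^{-\omega s'},
\end{align*}
by (\ref{PiZ}) and Lemma \ref{basic}(i). Averaging over $s'\in[L/4,L/2]$, and using $\bar J\le e^{2K}V(0)$, we obtain $g_s\le CxV(0)/L$ for all $s\in[L/2,\infty]$.

By Mecke's formula again, the forests with $\delta_1<s\le r-A+\Delta$ contribute at most $7\Delta\cdot CxV(0)/L=o(xV(0))$ to (\ref{old}).

If $a':=A-\Delta>0$, there are further forests, within distance $a'$ of the upper endpoint. They contribute at most
$$C\bar J\int_0^{a'}\Pi(\zeta e^{-\lambda\zeta};\Gamma<y)\,dy=-C\bar J\,\partial_\lambda\log\cH_{a'}(\lambda)\le\frac{C\bar J}{\cH_{a'}(\lambda)}\le\frac{C\bar Je^{-D}}{\lambda}.$$
Here the derivative is taken at fixed $a'$. We used that $\cH_{a'}(\lambda)+\lambda$ increases with $\lambda$, and then Lemma \ref{basic}(ii). This proves (\ref{old}).

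Altogether $V(0)-J=o(V(0))$. \cqfd

Let $\Low$ be the event that $\Gamma(F)<r-s$ for all atoms $(s,F)$. By the concatenation rule, the restriction of $\Q$ to $\Low$ is $\nu_r$. In particular, $M$ is defined under $\nu_r$.

\begin{lemma}\label{low}
For each fixed $q\ge0$, $\ \nu_r(e^{-q\zeta};M\le x)\sim J$.
\end{lemma}

\pf Let $\widehat m_s=m_s$ for $s\le\delta$, and $\widehat m_s=\zeta$ for $s>\delta$. Set
$$\chi_s=1-e^{-q(\zeta-\widehat m_s)}\un_{\{\Gamma<r-s\}},\qquad V_0(y)=\Q(M\le x-y).$$
By Mecke's formula,
$$0\le J-\nu_r(e^{-q\zeta};M\le x)\le qxJ+\int_0^{r-h}\Pi\big(\chi_sV_0(\widehat m_s)\big)\,ds .$$
With $\lambda'=\lambda/(2K)$, Lemma \ref{reg} gives
$$V_0(y)\le J\min(1,e^{2K-\lambda y})\le Je^{1-\lambda'y}.$$

For $s>L/4$ we use the first bound. Since $q\le\lambda$ for small $x$,
\begin{align*}
\Pi(\chi_se^{-\lambda\widehat m_s})&\le\Pi\big(e^{-\lambda m_s}-e^{-\lambda\zeta}\un_{\{\Gamma<r-s\}}\big)\\
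&=\psi'(\kappa_{r-s}(\lambda,\infty))-\psi'(\kappa_s(\lambda,0))\le C\omega\big(e^{-\omega(r-s-A)}+e^{-\omega s}\big).
\end{align*}
So these $s$ contribute at most $CJe^{2K}(e^{-D}+e^{-\Lambda/4})=o(J)$.

For $s\le L/4$ we use the second bound. Here $r-2s\ge A+L/3$. By the branching property and Lemma \ref{basic}(iii), the mean of $\chi_s$ given the forest below level $s$ is at most
$$Z_s\big(v(A+L/3)+\psi^{-1}(q)\big)\le CZ_s\theta/\Lambda ,$$
where we also used $\theta\ge c\sqrt\lambda$. By (\ref{PiZ}), $\int_0^\infty\Pi(Z_se^{-\lambda'm_s})ds\le\varphi(\lambda')/\lambda'\le4K/\theta$. So these $s$ contribute $O(JK/\Lambda)=o(J)$. \cqfd

\subsection{The stable case.}

Here $\varphi(\lambda)=\gamma\lambda^{1/p}$, $t=(\gamma-1)\Lambda$, $\omega L=\gamma\Lambda$, and $\omega A$ is a constant. Put
$$\Theta=r^\gamma\big((\gamma-1)/x\big)^{\gamma-1},$$
so that $\m_*(r)\le x$ if and only if $\Theta(r)\ge\Theta$.

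\begin{lemma}\label{llt}
Suppose that $\Theta=p\log\frac1r+(p-\frac12)\log\log\frac1r+\log c_\gamma+s$, with $s=O(\log\log\frac1r)$. Then $r=r(w)$ with $w=O(\log\Lambda)$, and, uniformly,
$$J\sim e^{-s},\qquad\nu_r(\zeta\le x)\asymp e^{-s},\qquad e^t\,\cH_r(\lambda)\asymp\sqrt\Lambda\,e^{-s}.$$
\end{lemma}

\pf We have $\Theta=\Lambda+O(\log\Lambda)$. Hence
\begin{equation}\label{conv}
r\omega=\gamma\,\Theta^{1/\gamma}\Lambda^{1/p}=t+\Theta+o(1),\qquad\lambda\sim(\Theta/r)^p ,
\end{equation}
and $w=O(\log\Lambda)$. By (\ref{ode}),
$$a\varphi(\lambda')=\int_{\cH_a(\lambda')/\lambda'}^\infty\frac{dy}{y(1+y)^{1/p}}=\int_{\cB_a(\lambda')}^1\frac{dy}{y(1-y)^{1/p}}.$$
When the lower limit is $\eps\to0$, these integrals equal $\log\frac1\eps+C_1+o(1)$ and $\log\frac1\eps+C_2+o(1)$ respectively, where
$$C_1=\Psi(1)-\Psi(1/p),\qquad C_2=\Psi(1)-\Psi(1/\gamma).$$
To see this, multiply the integrands by $y^z$ and expand the resulting beta integrals at $z=0$. Therefore, uniformly for $\lambda'\in[\lambda/2,2\lambda]$,
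\begin{equation}\label{lap2}
\Q(e^{-\lambda'M})\sim e^{C_1+C_2}\lambda'e^{-r\varphi(\lambda')},\qquad\nu_r(e^{-\lambda'\zeta})\sim e^{C_1}\lambda'e^{-r\varphi(\lambda')}.
\end{equation}

Now $r\lambda\varphi'(\lambda)=t+O(\log\Lambda)$ and $-r\lambda^2\varphi''(\lambda)\sim\Lambda/p$. By (\ref{lap2}), the Laplace transform of $(\lambda M-t)/\sqrt{\Lambda/p}$ under the tilted probability $\widetilde\Q$ converges to that of a standard Gaussian variable.

To obtain a local limit, consider the forests of height less than $1/\omega$ that are grafted at distance at least $1/\omega$ from both endpoints. They are neither constrained nor truncated. Hence $|\widetilde\Q(e^{iy\lambda M})|\le e^{-(r\omega-2)k(y)}$, where
$$k(y)=\omega^{-1}\,\Pi\big(e^{-\lambda\zeta}(1-\cos y\lambda\zeta);\,\Gamma<1/\omega\big).$$
By scaling, $k$ does not depend on $x$. It is continuous, positive for $y\neq0$, and at least $cy^2$ near $0$. It differs from ${\rm Re}(1+iy)^{1/p}-1$ by a bounded function, because $\Pi(\Gamma\ge1/\omega)<\infty$. Thus $k(y)\ge c\min(y^2,|y|^{1/p})$.

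By Fourier inversion and dominated convergence, the density of $(\lambda M-t)/\sqrt{\Lambda/p}$ converges uniformly to the Gaussian density. With (\ref{conv}) and (\ref{lap2}), we get
$$J=\bar J\,\widetilde\Q(e^{\lambda M-t};\lambda M\le t)\sim\bar J\sqrt{\frac{p}{2\pi\Lambda}}\sim e^{C_1+C_2}\sqrt{\frac p{2\pi}}\;r^{-p}\,\Theta^{p-\frac12}e^{-\Theta}\sim e^{-s}.$$
The same argument applies to $\zeta$ under $\nu_r$, without the factor $e^{C_2}$. \cqfd

\section{Proofs.}\label{proofs}

\subsection{Reduction to highest leaves.}

We return to a general $\psi$. Let $E$ be the set of trees of height $r$ that have a unique top and satisfy $M\le x$. Define $W$ and $I_q$ as in Lemma \ref{poisson}. Then $I_q\sim J$ by Lemma \ref{low}.

If $\T_\sigma\in E$, the ball of radius $r$ centred at the top of $\T_\sigma$ is contained in $\T_\sigma$ and has mass at most $x$. So $W\ge1$ implies $\m_*(r)\le x$. We now prove an approximate converse. Below, $f\ge0$ is bounded and has compact support in $(0,\infty)$.

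\begin{proposition}\label{key}
Uniformly for $|w|\le K$, $\ \N\big(f(\zeta);\,\m_*(r)\le x,\ W=0\big)=o(J)$.
\end{proposition}

\pf Call $\sigma$ \emph{thin} if $\m(B(\sigma,r))\le x$.

\smallskip\emph{Step 1: thin points near the root.} Suppose that thin points exist. The set of $\rho'\in\T$ that lie at distance less than $r$ from every thin point is contained in a ball of mass at most $x$. By re-rooting invariance, the event that thin points exist and all satisfy $|\sigma|<r$ contributes at most $x\,\N(f(\zeta)/\zeta)$. This is $o(J)$, since $J\ge e^{-3K}$.

\smallskip\emph{Step 2: an enlarged count.} Consider a point $\sigma$ with $\Gamma(\T_\sigma)=h$ and $|\sigma|\ge r-h$. The tree $\T_\sigma$ and the forests grafted on the segment of length $r-h$ below $\sigma$ form a configuration on which $M$ is defined. Call this value $M(\sigma)$. Let $W'$ be the number of such points with $M(\sigma)\le x+\xi$.

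Those for which $M(\sigma)\le x$ and $\Low$ holds correspond bijectively to the points counted by $W$. By Lemmas \ref{palm}, \ref{slack} and \ref{low},
$$\N\big(e^{-\zeta}(W'-W)\big)\le\big(\Q(M\le x+\xi)-I_0\big)\int_0^\infty e^{-a\varphi(1)}da=o(J).$$

\emph{Step 3: bad points.} Put $L'=r-A-1/\omega$ and $\delta'=\delta-1/\omega$. For $|\sigma|\ge L'$, let $\sigma'$ be the ancestor of $\sigma$ at distance $L'-\delta'=r-A-\delta$. Set $\mathcal E(\sigma)=\m(\T_{\sigma'}\setminus B(\sigma,L'))$. Call $\sigma$ \emph{bad} if $|\sigma|\ge L'$, $\omega|\sigma|$ is an integer, and
$$\Gamma(\T_\sigma)>A,\qquad\m(B(\sigma,L'))\le x,\qquad\mathcal E(\sigma)>\xi .$$

Let $J_{\rm bad}$ be the measure of these three conditions under $\N(dT)\otimes\bP_{L'}$. Under that measure, the ball has mass $m_{L'}(T)+\sum m_s(F)$, and
$$\mathcal E=(\zeta-m_{L'})(T)+\sum_{s\ge\delta'}(\zeta-m_s)(F).$$
We bound $\un_{\{\mathcal E>\xi\}}$ by twice the sum of $1-e^{-y/\xi}$ over the terms $y$ of this expression. By the branching property, given the part below level $s$, the mean of $1-e^{-(\zeta-m_s)/\xi}$ is at most $\theta_1Z_s$. In the term coming from $T$, we drop the condition $\Gamma>A$. Markov's inequality and Mecke's formula then give
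$$J_{\rm bad}\le2e^t\,\cB_{L'}\,\theta_1\Big(\N(Z_{L'}e^{-\lambda m_{L'}})+v(A)\int_{\delta'}^\infty\Pi(Z_se^{-\lambda m_s})\,ds\Big).$$
By (\ref{sizebias}), (\ref{PiZ}) and Lemma \ref{basic}, the bracket is at most $Ce^{-\omega\delta}$. Hence
$$\omega J_{\rm bad}\le C\omega\theta\,e^{t-\omega(r-A)}e^{-D}\le C\bar Je^{-D}=o(J).$$
Summing (\ref{level}) over the admissible levels, we obtain
$$\N\big(e^{-\zeta}\,\#\{\text{bad points}\}\big)\le J_{\rm bad}\sum_{j\ge0}e^{-j\varphi(1)/\omega}=o(J).$$

\emph{Step 4: moving the centre.} Let $\sigma$ be thin with $|\sigma|\ge r$. It remains to show that either there is a bad point or $W'\ge1$.

Let $\sigma_1$ be the ancestor of $\sigma$ such that $\omega|\sigma_1|$ is an integer and $A<d(\sigma,\sigma_1)\le A+1/\omega$. Then $|\sigma_1|\ge L'$, $\Gamma(\T_{\sigma_1})>A$ and $B(\sigma_1,L')\subset B(\sigma,r)$. If $\sigma_1$ is not bad, it follows that $\mathcal E(\sigma_1)\le\xi$.

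Let $\sigma_0$ be the ancestor of $\sigma$ at distance $r-\delta$. Then $\T_{\sigma_0}\subset\T_{\sigma_1'}$ and $B(\sigma_0,\delta)\subset B(\sigma,r)$. Hence
$$\m\big(\T_{\sigma_0}\cup B(\sigma_0,\delta)\big)\le\m(B(\sigma,r))+\mathcal E(\sigma_1)\le x+\xi .$$

Let $\tau$ be a highest point of $\T_{\sigma_0}$. Let $\tau_0$ and $\tau_1$ be its ancestors at distances $r-\delta$ and $h$. Since $|\tau|\ge|\sigma|$, both belong to $\T_{\sigma_0}$. So $\Gamma(\T_{\tau_1})=h$, $|\tau_1|\ge|\sigma|-h\ge r-h$, and
$$M(\tau_1)\le\m\big(\T_{\tau_0}\cup B(\tau_0,\delta)\big)\le\m\big(\T_{\sigma_0}\cup B(\sigma_0,\delta)\big)\le x+\xi .$$
Thus $W'\ge1$. \cqfd

We record three consequences. Lemma \ref{poisson} gives, for $q>0$,
\begin{equation}\label{exact}
\N(e^{-q\zeta};W\ge1)=\psi^{-1}(q+I_q)-\psi^{-1}(q)\le I_q/\varphi(q).
\end{equation}
With Proposition \ref{key}, this yields
\begin{equation}\label{up}
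\N\big(f(\zeta);\,\m_*(r)\le x\big)\le CJ .
\end{equation}
Also $\N(W\ge1)=\psi^{-1}(I_0)\ge c\sqrt J$ when $J\ge1$. In that case the branching property gives, for fixed $a,\eps>0$,
\begin{equation}\label{down}
\N\big(Z_a>\eps,\ \m_*(r)>x\big)\le v(a)\,e^{-c\eps\sqrt J}.
\end{equation}
Note that $\N$-a.e.\ $Z_a>0$ for some rational $a>0$.

\subsection{Proof of Theorem \ref{levy}.}

{\bf Almost sure behaviour.} Take $x_n=e^{-\sqrt n}$. By Lemma \ref{reg}, $J(K)\le C\Lambda e^{-K}$ and $J(-K)\ge e^{K/3}$. So the bound (\ref{up}) at $w=K$ and the bound (\ref{down}) at $w=-K$ are summable along $(x_n)$. By Borel--Cantelli, $\N$-a.e.\ for large $n$,
$$|R(x_n)-A-L|\le K/\omega ,$$
with the parameters evaluated at $x_n$. By (\ref{par}) and (\ref{par2}), this is (i) along $(x_n)$.

Since $x_{n+1}/x_n\to1$, we have $\ell_\psi(x)\sim\ell_\psi(x_n)$ uniformly for $x\in[x_{n+1},x_n]$. By (\ref{par2}), we also have $a_\psi(x_n)-a_\psi(x_{n+1})=o(\ell_\psi(x_n))$. The monotonicity of $R$ and $a_\psi$ completes the proof of (i).

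\medskip\noindent{\bf Limit law.} By Lemma \ref{reg}, there is a unique $w_x\in[-K,K]$ with $J(w_x)=1$, and it lies in $[-3K/4,\,C\log\Lambda]$. We define
\begin{equation}\label{centre}
c_\psi(x)=r(w_x),\qquad\text{where }J(w_x)=1 .
\end{equation}
It has the stated asymptotics, by (\ref{par}) and (\ref{par2}).

Take $r=c_\psi(x)+s/\varphi(\lambda_x)$. Then $w=w_x+s+o(1)$, so $J\to e^{-s}$ by Lemma \ref{reg}. By (\ref{exact}), for every $q>0$,
$$\N(e^{-q\zeta};W\ge1)\longrightarrow\psi^{-1}(q+e^{-s})-\psi^{-1}(q)=\N\big(e^{-q\zeta}(1-e^{-\zeta e^{-s}})\big).$$
The continuity theorem for Laplace transforms lets us replace $e^{-q\zeta}$ with any continuous $f(\zeta)$ of compact support. Proposition \ref{key} lets us replace $\{W\ge1\}$ with $\{R(x)\ge r\}$. This proves (ii). \cqfd

\subsection{Proof of Theorem \ref{stable}.}

Part (i) follows from (ii). Given $r$ and $s$, we always choose $x$ as in Lemma \ref{llt}. Then $\{\m_*(r)\le x\}=\{\cG(r)\ge s\}$ and $J\sim e^{-s}$.

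\medskip\noindent{\bf The liminf, and the upper bound on the limsup.} Let $r_n=e^{-\sqrt n}$ and $\eps>0$. Apply (\ref{up}) with $s=(1+\eps)\log n$, and (\ref{down}) with $s=-\eps\log n$. By Borel--Cantelli, $\N$-a.e.\ for large $n$,
$$-\eps\log n\le\cG(r_n)\le(1+\eps)\log n,\qquad\text{where }\log n=2\log\log1/r_n .$$
The function $r^{-\gamma}\Theta(r)$ is nonincreasing, $r_n/r_{n+1}=1+O(n^{-1/2})$, and $\Theta(r_n)=O(\sqrt n)$. So the same bounds hold on $[r_{n+1},r_n]$, up to $O(1)$. The liminf in (ii) is therefore at least $0$, and the limsup is at most $2$.

By (\ref{up}), $\N(f(\zeta);\cG(r_n)\ge\eps\log n)\to0$. Fatou's lemma then shows that the liminf equals $0$.

\medskip\noindent{\bf The lower bound on the limsup.} Fix $b\in(\frac12,1)$. Now let $r_n=\exp(-n^b)$, and let $x_n$ and $\lambda_n$ be the values of $x$ and $\lambda$ associated with $r_n$ and $s=\log n$. Set
$$E_n=\{\Gamma=r_n,\ \zeta\le x_n\},\qquad i_n=\nu_{r_n}(E_n)\asymp1/n .$$
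If $\T_\sigma\in E_n$ for some $\sigma$, then $\cG(r_n)\ge\log n=b^{-1}\log\log1/r_n$. Put
$$u_k=\N\big(\T_\sigma\in E_n\text{ for some }\sigma\text{ and some }n\ge k\big).$$
It suffices to show that $u_k=\infty$ for all $k$. Indeed, the branching property then shows that this event occurs $\N$-a.e.\ for every $k$, and we let $b\downarrow\frac12$.

Suppose instead that the nonincreasing sequence $(u_k)$ is eventually finite. Take $k$ large and $l>k$. Let $E^*$ be the set of trees $T\in\bigcup_{n=k}^lE_n$ such that no $T_\sigma$ with $\sigma\neq\rho$ belongs to this union. By Lemma \ref{poisson},
\begin{equation}\label{uk}
\psi(u_k)\ge\sum_{n=k}^l\nu_{r_n}(E^*).
\end{equation}
A tree in $E_n$ can fail to be in $E^*$ in two ways.

First, the offending $\sigma$ may lie in a forest grafted on the ancestral line of the top. Adding a forest only increases the mass. By Mecke's formula and (\ref{Pi}), this case has measure at most $i_nr_n\psi'(u_k)\le i_n/4$.

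Second, $\sigma$ may be the ancestor of the top at distance $r_j$, for some $j\in(n,l]$. Let $S$ be an independent subordinator with exponent $\varphi$. By the concatenation rule, this case has measure at most
$$i_{j,n}=\nu_{r_j}\big(\zeta\le x_j,\ \zeta+S_{r_n-r_j}\le x_n\big).$$
Take $\mu=\eps\lambda_n\le\lambda_j$. The indicator of this event is at most $\exp\big(\lambda_j(x_j-\zeta)+\mu(x_n-x_j-S_{r_n-r_j})\big)$. Moreover,
$$1-x_j/x_n\le C(1-r_j/r_n),\qquad\mu x_n\asymp\eps n^b,\qquad r_n\varphi(\mu)\asymp\eps^{1/p}n^b .$$
Fixing $\eps$ small and using Lemma \ref{llt}, we get
$$i_{j,n}\le Cj^{b/2}\,i_j\exp\big(-cn^b(1-r_j/r_n)\big).$$
For $n<j\le2n$, this is at most $C\sqrt n\,e^{-cn^{2b-1}}i_j$. For $j>2n$, we use instead
$$i_{j,n}\le i_j\,\mathbb P(S_{r_n/2}\le x_n)\le i_j\,e^{\mu x_n-r_n\varphi(\mu)/2}\le e^{-cn^b}i_j .$$
The coefficients of $i_j$ are summable in $n$. So, for large $k$,
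$$\sum_{k\le n<j\le l}i_{j,n}\le\frac14\sum_{j=k}^li_j .$$
Now (\ref{uk}) gives $\psi(u_k)\ge\frac12\sum_{n=k}^li_n$, which tends to infinity with $l$. This contradiction proves (ii).

\medskip\noindent{\bf The limit law for the normalised tree.} Fix $s$, and let $r\to0$ along a sequence. Under $\N$, $\zeta$ has a density $g(z)$ proportional to $z^{-1-1/\gamma}$. Below, statements about $\N(\,\cdot\,|\,\zeta=z)$ hold uniformly for $z\in[\frac12,2]$ outside a Lebesgue null set.

Since $I_0\sim I_1\sim e^{-s}$, there are $\eps_x\to0$ such that $E^0=E\cap\{\zeta\le\eps_x\}$ satisfies $\nu_r(E^0)\to e^{-s}$. Let $W_0$ be the count associated with $E^0$, and let $\iota=\nu_r(\zeta\in\cdot\,;E^0)$. Write $(W_0)_k$ for the falling factorial. Differentiating the identity of Lemma \ref{poisson} $k$ times gives
$$\N\big((W_0)_k\,e^{-q\zeta}\big)=\Big(\int e^{-qy}\iota(dy)\Big)^k\,\N(\zeta^ke^{-q\zeta}).$$
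Inverting the Laplace transform, we obtain
$$\N\big((W_0)_k\,\big|\,\zeta=z\big)=\frac1{g(z)}\int(z-y)^kg(z-y)\,\iota^{*k}(dy)\longrightarrow(ze^{-s})^k .$$
By the method of moments, $\N(W_0=0\,|\,\zeta=z)\to\exp(-ze^{-s})$.

We next bound the conditional probability of $\{\m_*(r)\le x,\ W_0=0\}$. Fix $\eps>0$. By re-rooting, the probability that thin points exist and all lie in $B(\rho,\eps)$ is at most
$$2\,\N\big(\sup_\sigma\m(B(\sigma,\eps))\,\big|\,\zeta=z\big).$$
This tends to $0$ with $\eps$, because $\m$ is diffuse and $\T$ is compact.

Otherwise, Step 4 of Proposition \ref{key} produces either a bad point, or a point counted by $W'$ that does not correspond to one counted by $W_0$. In both cases, the part of its ancestral line below the segment used in the definition has length $a\ge\eps/2$. The forests on that part add an independent copy of $S_a$ to the total mass, and $S_a$ has a density bounded by $Ca^{-p}$. Since $p>1$, the computations of Steps 2 and 3 bound the conditional mean number of such points by
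$$C_\eps\big(\omega J_{\rm bad}+\Q(M\le x+\xi)-\nu_r(E^0)\big)\longrightarrow0 .$$
We conclude that $\N(\m_*(r)>x\,|\,\zeta=z)\to\exp(-ze^{-s})$.

It remains to reach the value $z=1$. The same argument applies with $x(1\pm x)$ in place of $x$, since this changes $\Theta$ by $o(1)$. By scaling,
$$\N\big(\m_*(r)>x(1\pm x)\,\big|\,\zeta=z\big)=\N\big(\m_*(rz^{-1/p})>x(1\pm x)/z\,\big|\,\zeta=1\big).$$
With the sign $+$ and $z>1$ close enough to $1$, this is a lower bound for $\N(\m_*(r)>x\,|\,\zeta=1)$. With the sign $-$ and $z<1$ close enough to $1$, it is an upper bound. Choosing such $z$ outside the null sets proves (iii). \cqfd

\end{document}
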